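\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Totally odd strong immersions in graphs with\protect\\ large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We show that chromatic number at least $55t$ forces a totally odd strong immersion of $K_t$. This proves a conjecture of Jim\'enez, Quiroz and Thraves Caro up to a constant factor and solves a problem of Bustamante. The bound remains linear in $t$ when the path lengths are prescribed modulo any fixed integer.
\end{abstract}

\section{Introduction}
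Graphs are finite, and they are simple unless called multigraphs. An \emph{immersion} of $K_t$ in a graph $G$ is given by distinct \emph{branch vertices} $u_1,\ldots,u_t$ and a $u_i$--$u_j$ path $P_{ij}$ for all $i<j$, no two of these paths sharing an edge. It is \emph{strong} when no $P_{ij}$ has a branch vertex in its interior, and \emph{totally odd} when every $P_{ij}$ has an odd number of edges.

According to a conjecture of Lescure and Meyniel~\cite{LM}, $K_{\chi(G)}$ always has a strong immersion in $G$. The following strengthening adds a parity condition.
\begin{conjecture}[Jim\'enez, Quiroz and Thraves Caro~{\cite{JQT}}]\label{conj:odd}
If $\chi(G)\geq t$, then $G$ contains a totally odd strong immersion of $K_t$.
\end{conjecture}
For graphs with $\alpha(G)\leq a$ and no such immersion, Bustamante~\cite{Bu} obtained $\chi(G)\leq3(t-1)\log a$. He asked whether $3\log a$ can be replaced by a function $f(a)=o(\log a)$, and raised the possibility of an absolute constant. We show that a constant suffices.
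\begin{theorem}\label{thm:main}
If $t\geq2$ and $\chi(G)\geq55t$, then $G$ contains a totally odd strong immersion of $K_t$.
\end{theorem}
Thus $f(a)=110$ solves Bustamante's problem. The graph $K_{t-1}$ shows that Theorem~\ref{thm:main} is best possible up to the constant; we do not reach the constant $1$ of Conjecture~\ref{conj:odd}. The proof also handles arbitrary congruence conditions.
\begin{theorem}\label{thm:mod}
For every $m\geq2$ there is a constant $C_m$ with the following property. If $t\geq2$ and $\chi(G)\geq C_mt$, then for all integers $\ell_{ij}$ $(1\leq i<j\leq t)$, the graph $G$ contains a strong immersion of $K_t$ in which $P_{ij}$ has length congruent to $\ell_{ij}$ modulo $m$.
\end{theorem}

Without a parity condition, linear bounds follow from the minimum degree alone. DeVos et al.~\cite{DDF} showed that minimum degree $200t$ forces a strong immersion of $K_t$, and Dvo\v r\'ak and Yepremyan~\cite{DY} lowered this to $11t+7$. No such statement holds for totally odd immersions, since a bipartite graph has none when $t\geq3$.

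The best bound for all graphs that we know of in the literature is $O(t^2)$, which follows from Kawarabayashi's theorem on totally odd subdivisions~\cite{K}. Sharper results restrict the graph. Conjecture~\ref{conj:odd} holds for line graphs~\cite{JQT}. For $\alpha(G)\leq2$, excluding a totally odd strong immersion of $K_t$ gives $\chi(G)\leq\lceil3(t-1)/2\rceil$ by Echeverr\'ia and McDonald~\cite{EM}, and $\chi(G)\leq5(t-1)/4$ by~\cite{Bu}. The bounds of~\cite{Bu} remain stronger than ours when $\alpha(G)$ is small.

The closest earlier result is due to McFarland~\cite{McF}. He proved a linear bound for the weaker notion studied by Churchley~\cite{Ch}, in which the connections are odd trails and may pass through branch vertices. An odd trail need not contain an odd path with the same ends, so his theorem does not yield Theorem~\ref{thm:main}. Like him, we combine a large clique immersion with pieces that change parity.

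Our Lemma~\ref{lem:pred} resembles the decomposition lemma of Deng and Wu~\cite[Lemma 2.1]{DW}, which builds on work of Dahlke~\cite{D}, Tan and Fleiner. There the colours are handled one at a time. Each colour that fails to serve an edge is charged to a different predecessor in a local order, and the odd cycles that arise are kept and used for routing. In Section~\ref{sec:orders} we run a similar count on vertices, where stable partitions are not needed. It produces many odd cycles through each branch vertex, all avoiding a sparse set of edges reserved in advance. Section~\ref{sec:link} shows which edges to reserve in order to link the cycles, and Section~\ref{sec:main} deduces both theorems.

\subsection*{Notation and preliminaries}
Let $[t]=\{1,\ldots,t\}$. For disjoint vertex sets $X,Y$, the number of edges of $G$ between them is $e_G(X,Y)$. A path may consist of a single vertex, and a graph whose minimum degree $\delta$ is mentioned is nonempty. A graph is \emph{$d$-degenerate} if each nonempty subgraph has a vertex of degree at most $d$. Its vertices can then be ordered so that each has at most $d$ earlier neighbours, and any $n$ of them span at most $dn$ edges. A graph with $n\geq1$ vertices and at least $\gamma n$ edges has a subgraph with minimum degree at least $\gamma$.

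Besides Menger's theorem, we use three known results. The immersion in the first need not be strong.
\begin{theorem}[Gauthier, Le and Wollan~{\cite{GLW}}]\label{thm:GLW}
Every graph with minimum degree at least $7s+7$ contains an immersion of $K_s$.
\end{theorem}

\begin{theorem}[Shannon~{\cite{S}}]\label{thm:Shannon}
A loopless multigraph with maximum degree at most $t$ has a proper edge-colouring with $\lfloor3t/2\rfloor$ colours.
\end{theorem}

The third is needed only for Theorem~\ref{thm:mod}.
\begin{theorem}[Thomassen~{\cite{T}}]\label{thm:Th}
For all positive integers $r,m$ there is an integer $c$ such that every graph with chromatic number greater than $c$ contains a subdivision of $K_r$ in which each edge is replaced by a path of length $1$ modulo $m$.
\end{theorem}

\section{Local orders and flowers}\label{sec:orders}
Throughout this section, $\mathcal F$ is a family of graphs with maximum degree at most $\Delta$, and every graph with no subgraph in $\mathcal F$ is $c$-colourable. The main example is the family of odd cycles, with $c=\Delta=2$. A \emph{flower} with \emph{centre} $u$ is a collection of subgraphs, called \emph{petals}, such that each belongs to $\mathcal F$ and contains $u$, and any two have only $u$ in common.

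Let $J\subseteq V(G)$ be linearly ordered, and let $E_0\subseteq E(G)$ be a set of \emph{reserved} edges. A \emph{predecessor} of $u\in J$ is a neighbour $w$ of $u$ such that either
\begin{enumerate}[label=(\roman*),topsep=3pt,itemsep=2pt]
\item $w\notin J$, or
\item $w\in J$ comes before $u$ and $uw\in E_0$.
\end{enumerate}
Let $p(u)$ be the number of predecessors of $u$.

\begin{lemma}\label{lem:pred}
If $q$ is a positive integer and $\chi(G-J)\leq cq<\chi(G)$, then some $u\in J$ is the centre of a flower in $G[J]-E_0$ with at least $q-p(u)$ petals.
\end{lemma}
\begin{proof}
Partition $V(G)\setminus J$ into possibly empty sets $V_1,\ldots,V_q$ with $\chi(G[V_a])\leq c$. We build disjoint sets $W_1,\ldots,W_q\subseteq J$ one after another. For $a\in[q]$, start with $W_a=\varnothing$ and scan $J\setminus(W_1\cup\cdots\cup W_{a-1})$ in order. Add the current vertex $u$ to $W_a$ if
\begin{enumerate}[label=(\alph*),topsep=3pt,itemsep=2pt]
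\item no predecessor of $u$ lies in $V_a\cup W_a$, and
\item $G[W_a\cup\{u\}]$ has no subgraph in $\mathcal F$.
\end{enumerate}
By (a), no edge joins $V_a$ to $W_a$, and $W_a$ spans no reserved edge. By (b), $\chi(G[W_a])\leq c$. Hence $\chi(G[V_a\cup W_a])\leq c$ for every $a$. As $\chi(G)>cq$, some $u\in J$ is rejected in all $q$ rounds.

The sets $V_a\cup W_a$ are disjoint, so $u$ violates (a) in at most $p(u)$ rounds. In any other round $a$, the set $W_a$ built so far has the property that $G[W_a\cup\{u\}]$ has a subgraph in $\mathcal F$. This subgraph contains $u$, because $G[W_a]$ has no subgraph in $\mathcal F$. It has no reserved edge, because $W_a$ spans none, all its current vertices come before $u$, and $u$ satisfies (a). Subgraphs from different rounds meet only in $u$, so they form the required flower.
\end{proof}

We apply the lemma $t$ times, reserving the edges of each flower before finding the next.

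\begin{proposition}\label{prop:flowers}
Let $\chi(G)>cq$, and let every proper induced subgraph of $G$ be $cq$-colourable. Let $I\subseteq V(G)$ be a nonempty set in which each vertex has at most $b$ neighbours outside $I$, and let $\Lambda$ be a $d$-degenerate spanning subgraph of $G$. Suppose $t\geq2$ and
\begin{equation}\label{eq:q}
q\geq b+d+(\Delta+3)(t-1).
\end{equation}
Then there are a set $T=\{u_1,\ldots,u_t\}$ of $t$ vertices of $I$ and subgraphs $C_{ij}\in\mathcal F$ of $G[I]-E(\Lambda)$, one for each ordered pair of distinct $i,j\in[t]$, such that
\begin{enumerate}[label=(\roman*),topsep=3pt,itemsep=2pt]
\item the graphs $C_{ij}$ are pairwise edge-disjoint;
\item $V(C_{ij})\cap T=\{u_i\}$;
\item for each $i$, a vertex outside $T$ lies in at most one of the graphs $C_{ij}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $\delta(G)\geq cq$, so $|I|>cq-b\geq t$ by~\eqref{eq:q}. Order $V(G)$ so that each vertex has at most $d$ earlier neighbours in $\Lambda$.

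Let $i\in[t]$, and suppose that flowers with centres $u_1,\ldots,u_{i-1}$ have been chosen. Put $J=I\setminus\{u_1,\ldots,u_{i-1}\}$, and let $E_0$ consist of $E(\Lambda)$ and the edges of these flowers. Since $J\neq\varnothing$, we have $\chi(G-J)\leq cq$. A vertex $u\in J$ has at most $b+i-1$ neighbours outside $J$, and it lies in at most one petal of each earlier flower. Therefore
\[
p(u)\leq b+(i-1)+d+\Delta(i-1)\leq q-2(t-1).
\]
Lemma~\ref{lem:pred} gives a flower in $G[J]-E_0$ with $2(t-1)$ petals. Let $u_i$ be its centre.

All petals obtained in this way are pairwise edge-disjoint and avoid $E(\Lambda)$. Each vertex of $T\setminus\{u_i\}$ lies in at most one petal of the $i$th flower. Hence at least $t-1$ of its petals meet $T$ only in $u_i$. Label $t-1$ of these as $C_{ij}$, $j\neq i$.
\end{proof}

\section{A linkage theorem}\label{sec:link}
\begin{theorem}\label{thm:link}
Let $t\geq2$ and $\delta(G)\geq6t-5$. There are a nonempty set $I\subseteq V(G)$ and a $(6t-4)$-degenerate spanning subgraph $\Lambda$ of $G$ with the following properties.
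\begin{enumerate}[label=(\roman*),topsep=3pt,itemsep=2pt]
\item Each vertex of $I$ has at most $5t-4$ neighbours outside $I$.
\item Let $T$ be any set of $t$ vertices, and let $H$ be a subgraph of $G[I\setminus T]-E(\Lambda)$ with $\delta(H)\geq35t/2$. For each ordered pair of distinct $i,j\in[t]$, let $x_{ij}\in I\setminus T$, with no vertex chosen more than $t$ times. Then $(\Lambda\cup H)-T$ contains pairwise edge-disjoint paths $R_{ij}$ $(i<j)$ such that $R_{ij}$ joins $x_{ij}$ to $x_{ji}$.
\end{enumerate}
\end{theorem}
Both $I$ and $\Lambda$ are fixed before $T$. This will allow us to reserve $E(\Lambda)$ and only then choose the branch vertices.

\subsection{Thin splits}
A \emph{split} of $G$ is an ordered partition $(X,S,Y)$ of $V(G)$ into possibly empty sets. It \emph{separates} two vertices if one is in $X$ and the other is in $Y$. For positive integers $k,h$, the split is \emph{$(k,h)$-thin} in $G$ if
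\[
e_G(X,Y)+k|S|<kh,
\]
each vertex of $X$ has fewer than $k$ neighbours in $Y$, and each vertex of $Y$ has fewer than $k$ neighbours in $X$. The restriction of a $(k,h)$-thin split to a subgraph is again $(k,h)$-thin.

The next proof follows Mader's method of taking a smallest piece with a small boundary~\cite{M}. The boundary is weighted in the manner of Gir\~ao and Narayanan~\cite{GN}.

\begin{lemma}\label{lem:piece}
If $\delta(G)\geq2h+2k-3$, then there is a nonempty set $I\subseteq V(G)$ such that each vertex of $I$ has at most $2h+k-2$ neighbours outside $I$, and no $(k,h)$-thin split of $G$ separates two vertices of $I$.
\end{lemma}
\begin{proof}
Write $V=V(G)$. For $Z\subseteq U\subseteq V$, put
\[
\beta(U,Z)=k|Z|+e_G(U\setminus Z,V\setminus U).
\]
Call $(U,Z)$ \emph{admissible} if $Z\neq U$, $\beta(U,Z)<2kh$, and each vertex of $U\setminus Z$ has fewer than $k$ neighbours outside $U$. The pair $(V,\varnothing)$ is admissible. Choose an admissible pair with $|U|$ minimum, and let $I=U\setminus Z$. Since $|Z|\leq2h-1$, each vertex of $I$ has at most $(2h-1)+(k-1)$ neighbours outside $I$.

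Suppose that $(X,S,Y)$ is $(k,h)$-thin, with $x\in X\cap I$ and $y\in Y\cap I$. Put
\[
\begin{aligned}
U_1&=U\setminus Y,& Z_1&=(Z\cap X)\cup(U\cap S),\\
U_2&=U\setminus X,& Z_2&=(Z\cap Y)\cup(U\cap S).
\end{aligned}
\]
Then $U_1\setminus Z_1=I\cap X$, and so
\[
\beta(U_1,Z_1)\leq k|Z\cap X|+e_G(I\cap X,V\setminus U)+k|S|+e_G(X,Y).
\]
Adding the corresponding bound for $(U_2,Z_2)$ gives
\[
\beta(U_1,Z_1)+\beta(U_2,Z_2)\leq\beta(U,Z)+2\bigl(k|S|+e_G(X,Y)\bigr)<4kh.
\]
By symmetry, assume $\beta(U_1,Z_1)<2kh$.

Obtain $Z_1'$ from $Z_1$ by adding every vertex of $U_1$ with at least $k$ neighbours outside $U_1$. Then $\beta(U_1,Z_1')\leq\beta(U_1,Z_1)$. As $y\in U\setminus U_1$, the pair $(U_1,Z_1')$ is not admissible. Hence $Z_1'=U_1$, which gives $|U_1|\leq2h-1$. Now $x$ has at most $2h-2$ neighbours in $U_1$, at most $k-1$ in $Y$, and at most $k-1$ outside $U$. Thus its degree is at most $2h+2k-4$, a contradiction.
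\end{proof}

\subsection{A sparse certificate}
Sparse subgraphs that preserve small cuts are a standard tool; see~\cite{NI}, and~\cite{BJ} for cuts containing both vertices and edges. We need a version for thin splits. These may have nearly $kh$ crossing edges, but the degeneracy below is only linear in $k+h$.

\begin{lemma}\label{lem:sparse}
Every graph $G$ has a $(2h+2k-2)$-degenerate spanning subgraph $\Lambda$ such that every split that is $(k,h)$-thin in $\Lambda$ is also $(k,h)$-thin in $G$.
\end{lemma}
\begin{proof}
Choose a spanning subgraph $\Lambda$ with the fewest edges such that every $(k,h)$-thin split of $\Lambda$ is $(k,h)$-thin in $G$. Such a choice is possible, since $G$ itself qualifies.

Let $xy\in E(\Lambda)$. By minimality, some split $(X,S,Y)$ is $(k,h)$-thin in $\Lambda-xy$ but not in $G$, and hence not in $\Lambda$. This split must separate $x$ and $y$. Since $|S|<h$,
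\[
e_\Lambda(X,Y)+(k+1)|S|\leq kh+|S|<(k+1)h.
\]
Moreover, each vertex meets at most $k$ edges of $\Lambda$ between $X$ and $Y$. Thus the ends of every edge of $\Lambda$ are separated by a $(k+1,h)$-thin split of $\Lambda$.

Suppose that $\Lambda$ has a subgraph $\Lambda'$ with $\delta(\Lambda')\geq2h+2k-1$. Apply Lemma~\ref{lem:piece} to $\Lambda'$ with $k+1$ in place of $k$, obtaining a set $I'$. Each vertex of $I'$ has at most $2h+k-1$ neighbours in $\Lambda'$ outside $I'$, so $\Lambda'$ has an edge $xy$ with $x,y\in I'$. Restricting the split found above for $xy$ gives a $(k+1,h)$-thin split of $\Lambda'$ that separates $x$ and $y$. This contradicts the choice of $I'$.
\end{proof}

\subsection{Routing through a clique immersion}
\begin{lemma}\label{lem:flow}
Let $t\geq2$, and suppose that no $(t,2t-1)$-thin split of a graph $\Lambda$ separates two vertices of $I\subseteq V(\Lambda)$. Let $T\subseteq V(\Lambda)$ and $B\subseteq I\setminus T$ satisfy $|T|=t$ and $|B|=t-1$. Given a list of $t(t-1)$ vertices of $I\setminus T$ in which no vertex occurs more than $t$ times, there are pairwise edge-disjoint paths in $\Lambda-T$, one from each entry of the list to $B$, such that exactly $t$ of them end at each vertex of $B$.
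\end{lemma}
\begin{proof}
Let $\mu(v)$ be the number of occurrences of $v$ in the list, and write $\mu(A)=\sum_{v\in A}\mu(v)$. Add to $\Lambda-T$ a source joined to each $v$ by $\mu(v)$ parallel edges, and a sink joined to each vertex of $B$ by $t$ parallel edges. The source and the sink both have degree $t(t-1)$, so it suffices to find $t(t-1)$ edge-disjoint paths between them.

If there are no such paths, Menger's theorem gives a split $(X,S,Y)$ of $\Lambda$ with $S=T$ and
\begin{equation}\label{eq:cut}
\mu(Y)+t|B\cap X|+e_\Lambda(X,Y)+t|S\setminus T|<t(t-1).
\end{equation}
Among all splits with $S\supseteq T$ that satisfy~\eqref{eq:cut}, take one with $|S|$ maximum. Moving into $S$ a vertex that meets at least $t$ edges between $X$ and $Y$ would preserve~\eqref{eq:cut}, so there is no such vertex. Also $e_\Lambda(X,Y)+t|S|<t(2t-1)$. Hence the split is $(t,2t-1)$-thin.

By~\eqref{eq:cut},
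\[
\begin{aligned}
\mu(Y\cup S)&\leq\mu(Y)+t|S\setminus T|<t(t-1),\\
t|B\setminus Y|&\leq t|B\cap X|+t|S\setminus T|<t(t-1).
\end{aligned}
\]
Thus $X$ contains a vertex of the list and $Y$ contains a vertex of $B$. Both lie in $I$, a contradiction.
\end{proof}

It remains to pair up the ends in $B$. As in~\cite{DY}, an edge-colouring assigns a middle vertex to each pair.

\begin{proof}[Proof of Theorem~\ref{thm:link}]
Apply Lemmas~\ref{lem:piece} and~\ref{lem:sparse} to $G$ with $k=t$ and $h=2t-1$. We obtain a set $I$ satisfying (i) and a $(6t-4)$-degenerate spanning subgraph $\Lambda$ in which no $(t,2t-1)$-thin split separates two vertices of $I$.

Let $T$, $H$ and $x_{ij}$ be as in (ii), and put $s=t-1+\lfloor3t/2\rfloor$. Since $7s+7\leq35t/2$, Theorem~\ref{thm:GLW} gives an immersion of $K_s$ in $H$. Partition its branch vertices into sets $B,B'$ with $|B|=t-1$ and $|B'|=\lfloor3t/2\rfloor$. For $v\in B$ and $w\in B'$, let $Q_{vw}$ be the path of this immersion between $v$ and $w$.

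Lemma~\ref{lem:flow} gives pairwise edge-disjoint paths $L_{ij}$ in $\Lambda-T$, where $L_{ij}$ joins $x_{ij}$ to a vertex $v_{ij}\in B$ and each vertex of $B$ occurs $t$ times as $v_{ij}$. Form a multigraph on $B$ with one edge $v_{ij}v_{ji}$ for each $i<j$ such that $v_{ij}\neq v_{ji}$. Its maximum degree is at most $t$. By Theorem~\ref{thm:Shannon}, it has a proper edge-colouring whose colours are the vertices of $B'$.

For $i<j$, define a walk from $x_{ij}$ to $x_{ji}$ as follows. If $v_{ij}=v_{ji}$, concatenate $L_{ij}$ and $L_{ji}$. Otherwise, let $w$ be the colour of the corresponding edge and concatenate
\[
L_{ij},\quad Q_{v_{ij}w},\quad Q_{v_{ji}w},\quad L_{ji},
\]
each in the appropriate direction. Since the colouring is proper, each $Q_{vw}$ is used at most once. Since $H$ and $\Lambda$ share no edge, the walks are pairwise edge-disjoint. They lie in $(\Lambda\cup H)-T$, and each contains a path $R_{ij}$ with the same ends.
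\end{proof}

\section{Proofs of the main theorems}\label{sec:main}
Call a graph \emph{$m$-flexible} if it has at least two vertices and any two distinct vertices are joined by paths of every length modulo $m$.

\begin{proposition}\label{prop:general}
Let $\mathcal F$ be a family of $m$-flexible graphs with maximum degree at most $\Delta$, such that every graph with no subgraph in $\mathcal F$ is $c$-colourable. Let $t\geq2$ and $q$ be integers with
\[
q\geq(\Delta+14)t,\qquad cq\geq(\Delta+53)t-2.
\]
If $\chi(G)>cq$, then for all integers $\ell_{ij}$ $(1\leq i<j\leq t)$, the graph $G$ contains a strong immersion of $K_t$ in which $P_{ij}$ has length congruent to $\ell_{ij}$ modulo $m$.
\end{proposition}
\begin{proof}
Replace $G$ by a minimal induced subgraph with chromatic number greater than $cq$. Then
\[
\delta(G)\geq cq\geq(\Delta+53)t-2.
\]
Take $I$ and $\Lambda$ from Theorem~\ref{thm:link}. With $b=5t-4$ and $d=6t-4$, the right-hand side of~\eqref{eq:q} is less than $(\Delta+14)t$. Hence Proposition~\ref{prop:flowers} gives $T=\{u_1,\ldots,u_t\}$ and the graphs $C_{ij}$.

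Choose a neighbour $x_{ij}$ of $u_i$ in $C_{ij}$. By Proposition~\ref{prop:flowers}(ii) and (iii), $x_{ij}\in I\setminus T$ and no vertex is chosen more than $t$ times.

Obtain $G_1$ from $G[I\setminus T]$ by deleting the edges of all the $C_{ij}$, and let $n_1=|I\setminus T|\geq1$. Each vertex outside $T$ lies in at most $t$ of the $C_{ij}$, so
\[
\delta(G_1)\geq(\Delta+53)t-2-(5t-4)-t-\Delta t=47t+2.
\]
As $\Lambda$ is $(6t-4)$-degenerate, $G_1-E(\Lambda)$ has at least
\[
\frac{47t+2}{2}\,n_1-(6t-4)n_1>\frac{35t}{2}\,n_1
\]
edges. It therefore has a subgraph $H$ with $\delta(H)\geq35t/2$. Theorem~\ref{thm:link}(ii) now gives pairwise edge-disjoint $x_{ij}$--$x_{ji}$ paths $R_{ij}$ $(i<j)$ in $(\Lambda\cup H)-T$. Neither $\Lambda$ nor $H$ contains an edge of any of the graphs $C_{ij}$.

Fix $i<j$. Start at $u_j$, take the edge $u_jx_{ji}$, and follow $R_{ij}$ from $x_{ji}$ up to its first vertex $z$ in $C_{ij}$. Such a vertex exists because $x_{ij}\in V(C_{ij})$. Since $R_{ij}$ avoids $T$ and $u_j\notin V(C_{ij})$, we obtain a path that meets $C_{ij}$ only in $z$, and $z\neq u_i$. As $C_{ij}$ is $m$-flexible, it contains a $z$--$u_i$ path that brings the total length to $\ell_{ij}$ modulo $m$. The concatenation is a $u_j$--$u_i$ path $P_{ij}$ with no internal vertex in $T$. Finally,
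\[
E(P_{ij})\subseteq E(C_{ij})\cup E(C_{ji})\cup E(R_{ij}),
\]
and the sets on the right are disjoint for different pairs $i<j$. Thus the paths $P_{ij}$ form the required strong immersion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal F$ be the family of odd cycles, so $c=\Delta=2$. Two distinct vertices divide an odd cycle into paths of opposite parities; hence odd cycles are $2$-flexible. Put $q=\lfloor(55t-1)/2\rfloor$. Then
\[
q\geq16t,\qquad 55t-2\leq2q<\chi(G).
\]
Apply Proposition~\ref{prop:general} with $m=2$ and all $\ell_{ij}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mod}]
Let $N$ be the graph on the $4m+4$ vertices $v_a,w_a$, $a\in\mathbb Z_{2m+2}$, formed by the triangles $v_aw_av_{a+1}$. Let $\mathcal F$ consist of the subdivisions of $N$ in which every edge is replaced by a path of length $1$ modulo $m$. These graphs are $2$-connected and have maximum degree $4$. By Theorem~\ref{thm:Th} with $r=4m+4$, there is a constant $c\geq2$, depending only on $m$, such that every graph with no subgraph in $\mathcal F$ is $c$-colourable.

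We check that each $F\in\mathcal F$ is $m$-flexible. Let $D_a$ be the cycle of $F$ that replaces the triangle $v_aw_av_{a+1}$. It contains $v_a$--$v_{a+1}$ paths of lengths $1$ and $2$ modulo $m$. Let $x,y\in V(F)$ be distinct. Each lies in one of the cycles $D_a$ or in two consecutive ones. Thus at least $2m-2$ of the cycles miss both, and they form at most two runs of consecutive cycles. After relabelling,
\[
D=D_1\cup\cdots\cup D_{m-1}
\]
contains neither $x$ nor $y$. Taking the second path in $0,1,\ldots,m-1$ of these cycles gives $v_1$--$v_m$ paths in $D$ of every length modulo $m$. As $F$ is $2$-connected, there are two vertex-disjoint paths from $\{x,y\}$ to $V(D)$, each meeting $D$ only in its last vertex. They end at $v_1$ and $v_m$, the only vertices of $D$ with neighbours outside $D$. Hence $F$ has $x$--$y$ paths of every length modulo $m$.

Now apply Proposition~\ref{prop:general} with $\Delta=4$ and $q=29t$. This proves the theorem with $C_m=30c$.
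\end{proof}

\section*{Declaration of AI use}
This paper was written by an AI system and has not been refereed.

\end{document}
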